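\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\la}{\lambda}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\SN}{SN}
\DeclareMathOperator{\Sig}{Sig}
\DeclareMathOperator{\diag}{diag}

\title{Non-Archimedean GUE corners by Gaussian elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of the theorem of Shen and Van Peski that the principal corners of a Haar-random alternating or Hermitian matrix over a non-archimedean local field are governed by a Hall-Littlewood process. Gaussian elimination gives a one-term recursion for the transition probabilities, and the Hall-Littlewood weights satisfy the same recursion. The proof uses no Hecke modules, spherical functions or Cauchy identities, and it works in every characteristic. It also evaluates the signed sum of the Hermitian case as a product of nonnegative factors.
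\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Preface.}
The subject of this paper is the joint law of the Smith normal forms of the nested corners of a Haar-random Hermitian or alternating matrix over a non-archimedean local field. These are the counterparts of the GUE and antisymmetric GUE corners processes. Shen-Van Peski \cite[Theorem 1.2]{SVP} showed that the alternating law is a Hall-Littlewood process in the sense of Borodin-Corwin \cite{BC}, and that the Hermitian law is a marginal of a signed one.

Their proof starts from the explicit spherical transforms of Hironaka-Sato \cite{HS} and Hironaka \cite{H88,H99}, which they convert into the law of a product $B^*AB$. From that law, with the help of \cite{VP} and several Hall-Littlewood identities, they find the effect of deleting a row and column. They then compute the law of a corner of an invertible matrix, the law of a single Haar matrix, and finally the joint law. We know of no other proof. The single-matrix laws go back to Bhargava-Kane-Lenstra-Poonen-Rains \cite{BKLPR}, Fulman-Kaplan \cite{FK} and Lee \cite{Lee}. The Hecke modules involved have also been studied through lattice counting by Corato-Zanarella \cite{CZ}.

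We instead let the matrix grow, so that only one step has to be understood: attaching a random row and column to a fixed matrix. Reduction modulo the uniformizer shows how the first column of the Young diagram of singular numbers changes. Row and column operations then turn the rest of the question into the same question for smaller diagrams.

Several of the ideas are borrowed. Growing a matrix step by step is the exposure process of Maples \cite{Maples}, used for matrices with symmetry by Nguyen-Wood \cite{NW} and Shen \cite{Shen}. Lvov \cite{L24,L26} showed that it gives Markov chains for Haar matrices without symmetry and for symmetric ones, and described these chains in terms of groups and pairings. Evans \cite{Evans} found the columns of the Young diagram of a single Haar matrix by removing one power of the uniformizer at a time. Writing branching coefficients as products of transfer matrices is standard in the $q$-boson model, see Tsilevich \cite{Ts}. What we add is a closed recursion for the alternating and Hermitian transition probabilities, and its identification with the Hall-Littlewood weights.

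\subsection{Random matrix set-up.}
Let $F$ be a non-archimedean local field of any characteristic, with ring of integers $\oo$, uniformizer $\pi$ and valuation $v$. The sign $\equiv$ means congruence modulo $\pi$. There are two settings, and in both we put $t=1/q$.

\begin{enumerate}
\item (Alternating case) The residue field has $q$ elements, $B^*=B^T$, and $s=t^2$. The matrices satisfy $A^T=-A$ and have zero diagonal.
\item (Hermitian case) $F$ is an unramified quadratic extension of a field $F_0$ with ring of integers $\oo_0\ni\pi$ and residue field $\mathbb{F}_q$. Here $B^*$ is the conjugate transpose and $s=-t$. The matrices satisfy $A^*=A$.
\end{enumerate}

A \emph{Haar matrix} has independent entries on and above the diagonal. Those above it are Haar distributed on $\oo$, and in the Hermitian case those on it are Haar distributed on $\oo_0$. We write $A_k$ for the top-left $k\times k$ corner of $A$.

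Let $\Sig_n$ be the set of weakly decreasing integer $n$-tuples. We identify the subset $\Sig_n^+$ of nonnegative ones with the partitions having at most $n$ parts. A congruence $A\mapsto U^*AU$, with $U$ invertible over $\oo$, brings a matrix of the largest possible rank to exactly one of the forms
\begin{equation}\label{eq:normal}
\diag(\pi^{\la_1},\dots,\pi^{\la_n}),\qquad
\bigoplus_{i=1}^n\pi^{\la_i}J,\qquad
\bigoplus_{i=1}^n\pi^{\la_i}J\oplus(0),\qquad
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},
\end{equation}
with $\la\in\Sig_n$. These correspond to Hermitian matrices of size $n$ and alternating matrices of sizes $2n$ and $2n+1$. We call $\SN(A)=\la$ the \emph{singular numbers} of $A$. The statement $\SN(A)=\la$ always includes the condition on the rank.

\subsection{Hall-Littlewood polynomials and the corners process.}
Let $P_{\la/\nu}$ and $Q_{\la/\nu}$ be the skew Hall-Littlewood functions of \cite[Chapter III]{Mac}. Their parameter is $s$ unless another one is shown. For $\la^{(i)},\nu^{(i)}\in\Sig_i^+$, with $\nu^{(0)}=\varnothing$, put
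\begin{equation}\label{eq:W}
W=(1-t)^n\,Q_{\la^{(n)}}(t,ts,ts^2,\dots)
\prod_{i=1}^{n}P_{\la^{(i)}/\nu^{(i-1)}}(s^{n-i})
\prod_{i=1}^{n-1}Q_{\la^{(i)}/\nu^{(i)}}(ts^{i-n}).
\end{equation}

\begin{thm}\label{thm:main}
Let $n\ge1$.
\begin{enumerate}
\item (Alternating case) For a Haar matrix $A$ of size $2n$,
\[
\bP\bigl(\SN(A_{2i})=\la^{(i)}\text{ for }1\le i\le n,\ \
\SN(A_{2i+1})=\nu^{(i)}\text{ for }1\le i<n\bigr)=W.
\]
\item (Hermitian case) For a Haar matrix $A$ of size $n$,
\[
\bP\bigl(\SN(A_i)=\la^{(i)}\text{ for }1\le i\le n\bigr)
=\sum_{\nu^{(1)},\dots,\nu^{(n-1)}}W.
\]
\end{enumerate}
\end{thm}

In characteristic zero this is \cite[Theorem 1.2]{SVP}, with the two cases written in a common notation. An extension to positive characteristic was anticipated in \cite[Appendix A]{SVP}.

\begin{rmk}
The normalizing constant in the arXiv version of \cite[Theorem 1.2]{SVP} is misprinted. It amounts to $\prod_{k=1}^n(t;s)_k$ in place of our $(1-t)^n$, where $(a;s)_k=\prod_{i=0}^{k-1}(1-as^i)$. When all singular numbers vanish, the Hall-Littlewood factors equal $1$ and the event says that $n$ successive pivots are units. This has probability $(1-t)^n$. Multiplying out the single-matrix law and the transition probabilities in \cite{SVP} also gives $(1-t)^n$.
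\end{rmk}

\subsection{Adding a row and a column.}
For a partition $\la$, let $\la'_j$ be the length of its $j$th column. Put $m_j(\la)=\la'_j-\la'_{j+1}$, $|\la|=\sum_j\la'_j$ and $n(\la)=\sum_j\binom{\la'_j}{2}$. With the branching coefficients $\varphi,\psi$ recalled in \eqref{eq:phipsi}, define
\begin{equation}\label{eq:L}
L_0(\mu,\nu)=s^{n(\nu)+|\nu|-n(\mu)}\varphi_{\mu/\nu},\qquad
L_1(\nu,\la)=(1-t)\,t^{|\la|-|\nu|}s^{n(\la)-n(\nu)}\psi_{\la/\nu}.
\end{equation}
Theorem \ref{thm:main} follows by multiplying the transition probabilities in the next result.

\begin{thm}\label{thm:step}
For a Haar matrix $A$, the partitions $\SN(A_0)=\varnothing,\SN(A_1),\SN(A_2),\dots$ form a Markov chain.
\begin{enumerate}
\item (Alternating case) The step from size $k$ to size $k+1$ has kernel $L_0$ for even $k$ and $L_1$ for odd $k$.
\item (Hermitian case) Every step has kernel $L(\mu,\la)=\sum_\nu L_0(\mu,\nu)L_1(\nu,\la)$.
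\end{enumerate}
\end{thm}

\subsection{Plan of paper.}
Section \ref{sec:prelim} collects the elimination rules and the Hall-Littlewood formulas we need. Sections \ref{sec:alt} and \ref{sec:her} prove the two cases of Theorem \ref{thm:step}, and Section \ref{subsec:main} deduces Theorem \ref{thm:main}. The rest of Section \ref{sec:HL} is not needed for that proof. It shows that the other two theorems in the introduction of \cite{SVP}, from which Theorem \ref{thm:main} was derived there, now follow as corollaries.

\section{Preliminaries}\label{sec:prelim}

\subsection{Bordered matrices.}
If a square matrix over $\oo$ has an invertible principal block, a congruence splits it into that block and its Schur complement. We call this \emph{pivoting} on the block. In the Hermitian case we also use that the trace $\oo\to\oo_0$ and the norm $\oo^\times\to\oo_0^\times$ are onto \cite[Chapter V, \S2]{Serre}.

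These facts give the classical forms \eqref{eq:normal} in every characteristic. Scale a nonzero matrix so that it is integral and has a unit entry. If it is alternating, that entry lies in a principal block which can be rescaled to $J$. If it is Hermitian with no unit on the diagonal, the trace lets us create one by adding a multiple of one basis vector to another. The norm lets us rescale a diagonal unit to $1$. Now pivot and induct.

From now until Section \ref{subsec:remove}, all matrices are integral. Write $M\sim M'$ if their cokernels are isomorphic. By \eqref{eq:normal}, the cokernel determines the partition $\la=\SN(M)$. The corank of $M$ modulo $\pi$ is $\la'_1$ in the Hermitian case. It is $2\la'_1+e$ in the alternating case, where $e\in\{0,1\}$ is the parity of the size. Let $\la^{[k]}$ denote $\la$ with its first $k$ columns deleted. Then $\la$ is determined by $\la'_1$ and $\la^{[1]}$, and
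\begin{equation}\label{eq:shift}
M\sim\pi S\quad\Longrightarrow\quad\SN(M)^{[1]}=\SN(S).
\end{equation}

For a Hermitian or alternating matrix $D$ of size $r\ge0$ and a vector $x\in\oo^r$, write
\[
[D,x,a]=\begin{pmatrix}D&x\\ \pm x^*&a\end{pmatrix}.
\]
In the Hermitian case the sign is $+$ and $a\in\oo_0$. In the alternating case the sign is $-$ and $a=0$. A \emph{Haar border} is a Haar distributed pair $(x,a)$.

\begin{lemma}\label{lem:elim}
Let $D$ have size $r$.
\begin{enumerate}
\item[(i)] The corank of $[\pi D,x,a]$ modulo $\pi$ is $r-1$ if $x\not\equiv0$. It is $r$ if $x\equiv0$ and $a\not\equiv0$, and it is $r+1$ if $x\equiv0$ and $a\equiv0$.
\item[(ii)] If $D=U\oplus E$ with $U$ invertible over $\oo$, then $[D,(y,z),a]\sim[E,z,a-y^*U^{-1}y]$. In the alternating case $y^*U^{-1}y=0$.
\item[(iii)] If $x\not\equiv0$, there is a matrix $S$ with $[D,x,\pi a]\sim S$ and $[\pi D,x,a]\sim\pi S$.
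\end{enumerate}
\end{lemma}

\begin{proof}
In (i) the reduced matrix has rank $2$, $1$ or $0$ respectively. For (ii), pivot on $U$, and note that the inverse of an alternating matrix is alternating.

For (iii), let $x_i$ be a unit. In both matrices the principal block with indices $\{i,r+1\}$ has the unit determinant $\pi D_{ii}a\mp x_ix_i^*$. Let $S$ be its Schur complement in $[D,x,\pi a]$. The matrix $[\pi D,x,a]$ is obtained from $\pi[D,x,\pi a]$ by dividing the last row and the last column by $\pi$. Rescaling a pivot row or column does not change the Schur complement, which is therefore $\pi S$.
\end{proof}

Let $\SN(D)=\mu$, let $(x,a)$ be a Haar border, and consider
\[
\bP(\SN[D,x,a]=\la).
\]
This probability does not change if $D$ is put in normal form, since the law of $x$ is $\GL_r(\oo)$-invariant. By Lemma \ref{lem:elim}(ii) and translation invariance of the law of $a$, it does not change if an invertible summand of $D$ is removed. So it depends only on $\mu$, $\la$ and, in the alternating case, the parity $e$ of $r$. We call it $K(\mu,\la)$ in the Hermitian case and $K_e(\mu,\la)$ in the alternating case.

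In a Haar matrix, $A_{k+1}$ is $A_k$ with an independent Haar border. Hence the partitions $\SN(A_k)$ form a Markov chain with these kernels. They are almost surely defined, because determinants and Pfaffians are nonzero polynomials. Taking $D$ of size $0$ or $1$ gives
\begin{equation}\label{eq:initial}
K_0(\varnothing,\varnothing)=1,\qquad
K_1(\varnothing,\varnothing)=K(\varnothing,\varnothing)=1-t.
\end{equation}
To prove Theorem \ref{thm:step}, it remains to show that $K_e=L_e$ and $K=L$.

\subsection{Hall-Littlewood polynomials.}
For partitions $\mu,\nu,\la$ and $j\ge1$, put $\alpha_j=\mu'_j-\nu'_j$ and $\beta_j=\la'_j-\nu'_j$. The coefficient $\varphi_{\mu/\nu}$ is zero unless all $\alpha_j\in\{0,1\}$, and $\psi_{\la/\nu}$ is zero unless all $\beta_j\in\{0,1\}$. Under these respective conditions,
\begin{equation}\label{eq:phipsi}
\varphi_{\mu/\nu}=\prod_{j:\,(\alpha_j,\alpha_{j+1})=(1,0)}(1-s^{m_j(\mu)}),\qquad
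\psi_{\la/\nu}=\prod_{j:\,(\beta_j,\beta_{j+1})=(0,1)}(1-s^{m_j(\nu)}).
\end{equation}
The only facts about symmetric functions used for Theorem \ref{thm:main} are the values of the factors in \eqref{eq:W}:
\begin{equation}\label{eq:values}
Q_{\mu/\nu}(y)=y^{|\mu|-|\nu|}\varphi_{\mu/\nu},\qquad
P_{\la/\nu}(y)=y^{|\la|-|\nu|}\psi_{\la/\nu},\qquad
Q_\la(y,ys,ys^2,\dots)=y^{|\la|}s^{n(\la)}.
\end{equation}
See \cite[Chapter III, (5.8), (5.8$'$), (5.14), (5.14$'$), and \S2, Example 1]{Mac}.

\section{The Alternating Kernel}\label{sec:alt}

\begin{proof}[Proof of Theorem \ref{thm:step}, alternating case]
Fix $e,\mu,\la$, and put
\[
\delta_j=(2\la'_j+1-e)-(2\mu'_j+e).
\]
Thus $\delta_1$ is the change of corank modulo $\pi$ in a step from $\mu$ to $\la$. We compute $K_e(\mu,\la)$ by bordering a matrix $\pi D$ of size $2\mu'_1+e$. We take $D=U\oplus E$, with $U$ invertible of size $2m_1(\mu)$ and $E\equiv0$. Both $D$ and $E$ have singular numbers $\mu^{[1]}$. By Lemma \ref{lem:elim}(i), $K_e(\mu,\la)=0$ unless $\delta_1=\pm1$.

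If $\delta_1=1$, we need $x\equiv0$. Conditionally on this, the bordered matrix is $\pi[D,x/\pi,0]$ with $x/\pi$ Haar. By \eqref{eq:shift},
\[
K_e(\mu,\la)=t^{2\mu'_1+e}K_e(\mu^{[1]},\la^{[1]}).
\]

If $\delta_1=-1$, we need $x=(y,z)\not\equiv0$. Parts (iii) and (ii) of Lemma \ref{lem:elim} give
\[
K_e(\mu,\la)=\bP\bigl((y,z)\not\equiv0,\ \SN[E,z,0]=\la^{[1]}\bigr).
\]
The second condition involves only $z$ and has probability $K_e(\mu^{[1]},\la^{[1]})$. By Lemma \ref{lem:elim}(i), it forces $z\equiv0$ if $\delta_2=1$, and $z\not\equiv0$ otherwise. So the first condition contributes the factor $\bP(y\not\equiv0)=1-s^{m_1(\mu)}$ if $\delta_2=1$, and the factor $1$ otherwise.

Repeat until both partitions are empty, and use \eqref{eq:initial}. We find that $K_e(\mu,\la)=0$ unless every $\delta_j$ is $\pm1$, and in that case
\[
K_e(\mu,\la)=(1-t)^e\prod_{j:\,\delta_j=1}t^es^{\mu'_j}
\prod_{j:\,(\delta_j,\delta_{j+1})=(-1,1)}(1-s^{m_j(\mu)}).
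\]
For $e=0$ we have $\delta_j=1-2(\mu'_j-\la'_j)$. Since $\binom{r+1}{2}-\binom r2=r$, the two products are $s^{n(\la)+|\la|-n(\mu)}$ and $\varphi_{\mu/\la}$. For $e=1$ we have $\delta_j=2(\la'_j-\mu'_j)-1$, and they are $t^{|\la|-|\mu|}s^{n(\la)-n(\mu)}$ and $\psi_{\la/\mu}$. Hence $K_e=L_e$.
\end{proof}

\section{The Hermitian Kernel}\label{sec:her}

Now the diagonal entry of the border must be tracked as well. In this section $\delta_j=\la'_j-\mu'_j$ and $u_j=s^{m_j(\mu)}$. Define
\[
\begin{array}{c|ccc}
\delta&-1&0&1\\ \hline
f_\delta(u)&1&1-u&(1-u)(1-u/s)\\
g_\delta(u)&1+s&1+s-su&(1+s)(1-u)
\end{array}
\]
and put $f_\delta=g_\delta=0$ for all other $\delta$.

\subsection{The recursion.}

\begin{lemma}\label{lem:cond}
Let $D=I_m\oplus E$ with $E\equiv0$ and $\SN(E)=\mu$. For a Haar border $(x,a)$, let $\cE$ be the event $\SN[D,x,a]=\la$. Then
\[
\bP(\cE,\ a\not\equiv0)=g_{\delta_1}(s^m)K(\mu,\la),\qquad
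\bP(\cE,\ a\equiv0,\ x\not\equiv0)=t\,f_{\delta_1}(s^m)K(\mu,\la).
\]
\end{lemma}

\begin{proof}
Write $x=(y,z)$, $b=a-y^*y$ and $u=s^m$. Then $y,z,b$ are independent and Haar. By Lemma \ref{lem:elim}(ii), $\cE$ is the event $\SN[E,z,b]=\la$, which does not involve $y$. We may assume $\bP(\cE)>0$. By Lemma \ref{lem:elim}(i), $\delta_1$ is then $-1$, $0$ or $1$, and we list values in this order.

We first claim that
\begin{equation}\label{eq:b}
\bP(b\equiv0\mid\cE)=t,\quad0,\quad1.
\end{equation}
The last two values come from Lemma \ref{lem:elim}(i). If $\delta_1=-1$, then $z\not\equiv0$ on $\cE$. Fix $c\in\oo_0$. As the trace is onto, we can choose for each nonzero residue class of $z$ an integral vector $w$ with $w^*z+z^*w\equiv c$. The map
\[
(z,b)\mapsto(z+Ew,\ b+w^*z+z^*w+w^*Ew)
\]
is the congruence by $\left(\begin{smallmatrix}I&w\\0&1\end{smallmatrix}\right)$, so it preserves $\cE$. It translates $z$ within its residue class and translates $b$ for each fixed $z$, so it preserves Haar measure. It adds $c$ to $b$ modulo $\pi$. Hence the residue of $b$ is uniform given $\cE$, which proves \eqref{eq:b}.

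Let $\omega$ be the uniform law on $\mathbb{F}_q$ and $\epsilon$ the point mass at $0$. The norm of a uniform element of $\mathbb{F}_{q^2}$ is $0$ with probability $t^2$, and takes each nonzero value with probability $t(1+t)$. Its law is therefore $(1-s)\omega+s\epsilon$. This is where the negative parameter $s=-t$ enters. Convolving $m$ copies, the residue of $y^*y$ has law $(1-u)\omega+u\epsilon$. Since $a=b+y^*y$,
\[
\bP(a\equiv0\mid\cE)=(1-u)t+u\,\bP(b\equiv0\mid\cE)
=t,\quad t(1-u),\quad t(1-u)+u.
\]
Subtracting these values from $1$ gives $g_{\delta_1}(u)$. Next, $a\equiv0$ and $x\equiv0$ hold together exactly when $y,z,b$ all vanish modulo $\pi$. Given $\cE$, this has probability $0$, $0$, $u^2$, by Lemma \ref{lem:elim}(i) and $\bP(y\equiv0)=t^{2m}$. Subtracting these from the values in the last display gives $tf_{\delta_1}(u)$.
\end{proof}

\begin{prop}\label{prop:rec}
With $r=\mu'_1$,
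\begin{equation}\label{eq:rec}
K(\mu,\la)=
\begin{cases}
t^{2r+1}\,K(\mu^{[1]},\la^{[1]})&\text{if }\delta_1=1,\\
f_{\delta_2}(u_1)\,K(\mu^{[1]},\la^{[1]})&\text{if }\delta_1=-1,\\
t^{2r}g_{\delta_3}(u_2)\,K(\mu^{[2]},\la^{[2]})&\text{if }\delta_1=\delta_2=0,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
\end{prop}

\begin{proof}
We border the diagonal matrix $\pi D$ of size $r$ with singular numbers $\mu$. Lemma \ref{lem:elim}(i) leaves three cases.

If $\delta_1=1$, we need $x\equiv0$ and $a\equiv0$, which has probability $t^{2r+1}$. Conditionally on this, the matrix is $\pi[D,x/\pi,a/\pi]$ and $(x/\pi,a/\pi)$ is a Haar border. Now use \eqref{eq:shift}.

If $\delta_1=-1$, we need $x\not\equiv0$. By Lemma \ref{lem:elim}(iii),
\[
K(\mu,\la)=\bP\bigl(x\not\equiv0,\ \SN[D,x,\pi a]=\la^{[1]}\bigr)
=t^{-1}\bP\bigl(a\equiv0,\ x\not\equiv0,\ \SN[D,x,a]=\la^{[1]}\bigr).
\]
Apply Lemma \ref{lem:cond} to $D$, whose identity block has size $m_1(\mu)$.

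If $\delta_1=0$, we need $a\not\equiv0$ and $x\equiv0$. Condition on $x\equiv0$, which has probability $t^{2r}$. Write $\pi D=\pi I\oplus\pi^2E$, where $I$ has size $m_1(\mu)$ and $E$ has size $\mu'_2$. Write $x=\pi(y,z)$ and $b=a-\pi y^*y$. Then $(z,b)$ is a Haar border for $E$, and $b\equiv a$. When $b$ is a unit, we clear $\pi y$ using the block $\pi I$ and then pivot on $b$:
\[
[\pi D,x,a]\sim\pi I\oplus[\pi^2E,\pi z,b]\sim\pi I\oplus\pi^2(E-b^{-1}zz^*).
\]
The singular numbers of this matrix have the same first two columns as $\mu$, so we need $\delta_2=0$. The remaining columns form the singular numbers of $E-b^{-1}zz^*\sim[E,z,b]$. Thus for $\delta_2=0$,
\[
K(\mu,\la)=t^{2r}\,\bP\bigl(b\not\equiv0,\ \SN[E,z,b]=\la^{[2]}\bigr).
\]
Apply Lemma \ref{lem:cond} to $E$, which has singular numbers $\mu^{[2]}$ and an identity block of size $m_2(\mu)$.
\end{proof}

\subsection{Symmetric function interpretation.}

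\begin{proof}[Proof of Theorem \ref{thm:step}, Hermitian case]
The recursion \eqref{eq:rec} and the value $K(\varnothing,\varnothing)=1-t$ determine $K$. Since $L(\varnothing,\varnothing)=1-t$, it suffices to show that $L$ satisfies \eqref{eq:rec}. By \eqref{eq:L} and $s=-t$,
\[
L(\mu,\la)=(1-t)\,Z(\mu,\la)\prod_{j\ge1}h_j,\qquad
Z(\mu,\la)=\sum_\nu(-1)^{|\mu|-|\nu|}\varphi_{\mu/\nu}\psi_{\la/\nu},
\]
where $h_j=(-1)^{\mu'_j}t^{\la'_j}s^{\binom{\la'_j}{2}-\binom{\mu'_j}{2}}$. For $\delta_j=-1,0,1$ we have $h_j=-1$, $s^{\mu'_j}$, $t^{2\mu'_j+1}$ respectively.

Encode $\nu$ by the pairs $\sigma_j=\alpha_j\beta_j\in\{10,00,11,01\}$ from \eqref{eq:phipsi}. They satisfy $\beta_j-\alpha_j=\delta_j$ and are eventually $00$. Since $m_j(\nu)=m_j(\mu)-\alpha_j+\alpha_{j+1}$, formula \eqref{eq:phipsi} gives
\[
Z(\mu,\la)=\sum_\sigma\prod_{j\ge1}T_{u_j}(\sigma_j,\sigma_{j+1}),\qquad
\begin{array}{c|cccc}
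T_u&10&00&11&01\\ \hline
10&-1&u-1&u-1&(u-1)(1-u/s)\\
00&1&1&1-su&1-u\\
11&-1&u-1&-1&u-1\\
01&1&1&1&1
\end{array}
\]
where each row includes the sign $(-1)^{\alpha_j}$. We may sum over \emph{all} sequences with $\beta_j-\alpha_j=\delta_j$ that are eventually $00$. Indeed, the numbers $\mu'_j-\alpha_j$ are the columns of a partition unless $m_j(\mu)=0$ and $(\alpha_j,\alpha_{j+1})=(1,0)$ for some $j$, and then the term contains the factor $1-u_j=0$.

If some $|\delta_j|>1$, the sum is empty and both sides of the recursion vanish. Otherwise there are three cases.

If $\delta_1=1$, then $\sigma_1=01$. This row consists of ones, so $Z(\mu,\la)=Z(\mu^{[1]},\la^{[1]})$. Here $h_1=t^{2r+1}$.

If $\delta_1=-1$, then $\sigma_1=10$. This row is $-(f_{-1},f_0,f_0,f_1)$, so $Z(\mu,\la)=-f_{\delta_2}(u_1)Z(\mu^{[1]},\la^{[1]})$. Here $h_1=-1$.

If $\delta_1=0$, then $\sigma_1\in\{00,11\}$. From the table,
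\[
T_u(00,\cdot)+T_u(11,\cdot)=u\,(0,1,-s,0),\qquad
T_u(00,\cdot)-s\,T_u(11,\cdot)=(g_{-1},g_0,g_0,g_1).
\]
The first identity performs the sum over $\sigma_1$, and shows that $Z(\mu,\la)=0$ unless $\delta_2=0$. If $\delta_2=0$, the second performs the sum over $\sigma_2$, and gives $Z(\mu,\la)=u_1g_{\delta_3}(u_2)Z(\mu^{[2]},\la^{[2]})$. Here $h_1h_2u_1=s^{\mu'_1+\mu'_2+m_1(\mu)}=t^{2r}$.

In each case $L$ satisfies \eqref{eq:rec}. Hence $K=L$.
\end{proof}

\section{The Corners Process, Hall-Littlewood Measure, and Product Process}\label{sec:HL}

\subsection{The corners process.}\label{subsec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Note that $L_0(\varnothing,\cdot)$ is the point mass at $\varnothing$. By Theorem \ref{thm:step}, the alternating probability is therefore
\[
\prod_{i=1}^nL_1(\nu^{(i-1)},\la^{(i)})\prod_{i=1}^{n-1}L_0(\la^{(i)},\nu^{(i)}),
\]
and the Hermitian probability is the sum of this product over the $\nu^{(i)}$. The exponents $n(\cdot)$ in \eqref{eq:L} telescope, so the product equals
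\[
(1-t)^ns^{n(\la^{(n)})}\prod_{i=1}^nt^{|\la^{(i)}|}\psi_{\la^{(i)}/\nu^{(i-1)}}
\prod_{i=1}^{n-1}(s/t)^{|\nu^{(i)}|}\varphi_{\la^{(i)}/\nu^{(i)}}.
\]
Substituting \eqref{eq:values} into \eqref{eq:W} gives the same expression. Indeed, each box of $\la^{(i)}$ receives the weight $s^{n-i}\cdot ts^{i-n}=t$, and each box of $\nu^{(i)}$ receives $(s^{n-i-1}\cdot ts^{i-n})^{-1}=s/t$.
\end{proof}

\subsection{Removing a row and a column.}\label{subsec:remove}
For the corollaries we also use the Pieri and branching rules \cite[Chapter III, \S5]{Mac}:
\begin{equation}\label{eq:pieri}
\sum_\mu Q_{\mu/\nu}(y)P_\mu(\bx)=\Pi(y;\bx)P_\nu(\bx),\qquad
\sum_\nu P_{\la/\nu}(y)P_\nu(\bx)=P_\la(\bx,y).
\end{equation}
Here $\Pi(y;\bx)=\prod_i(1-syx_i)/(1-yx_i)$, and the first identity requires $|yx_i|<1$. Put $\rho_n=(1,s,\dots,s^{n-1})$. Then $P_\mu(\rho_n)\ne0$ for $\mu\in\Sig_n^+$ \cite[Chapter III, \S2, Example 1]{Mac}. By \eqref{eq:values}, the Hall-Littlewood measure with specializations $\rho_n$ and $(y,ys,\dots)$ is
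\[
M_n^y(\mu)=(y;s)_n\,y^{|\mu|}s^{n(\mu)}P_\mu(\rho_n).
\]
For $\mu,\nu\in\Sig_n^+$ and $\la\in\Sig_{n+1}^+$ define
\[
R_0(\nu,\mu)=\frac{Q_{\mu/\nu}(t)P_\mu(\rho_n)}{P_\nu(\rho_n)\Pi(t;\rho_n)},\qquad
R_1(\la,\nu)=\frac{P_{\la/\nu}(1)P_\nu(s\rho_n)}{P_\la(\rho_{n+1})}.
\]
These kernels are unchanged when the same integer is added to all entries of both arguments, which extends them to all signatures. An \emph{invariant} matrix is a random matrix $U^*DU$, where $D$ is a fixed matrix over $F$ of size $N$ and $U$ is Haar on $\GL_N(\oo)$. The next result contains \cite[Theorem 1.3]{SVP} and the single-matrix laws.

\begin{cor}\label{cor:remove}
Let $A$ be a Haar matrix.
\begin{enumerate}
\item (Alternating case) $\SN(A_{2n})$ has law $M_n^t$ and $\SN(A_{2n+1})$ has law $M_n^{ts}$. Deleting the last row and column of an invariant matrix changes its singular numbers by the kernel $R_0$ if its size is odd, and by $R_1$ if its size is even.
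\item (Hermitian case) $\SN(A_n)$ has law $M_n^t$. Deleting the last row and column of an invariant matrix changes its singular numbers by the kernel $R_1R_0$.
\end{enumerate}
\end{cor}

\begin{proof}
Since $\Pi(t;\rho_n)=(ts;s)_n/(t;s)_n$, the definitions give
\[
M_n^t(\mu)L_0(\mu,\nu)=M_n^{ts}(\nu)R_0(\nu,\mu),\qquad
M_n^{ts}(\nu)L_1(\nu,\la)=M_{n+1}^t(\la)R_1(\la,\nu).
\]
The rows of $R_0$ and $R_1$ sum to $1$ by \eqref{eq:pieri}. So the stated laws follow from Theorem \ref{thm:step} by induction, and Bayes' rule identifies the stated kernels with the reversed chain. A Haar matrix conditioned on its singular numbers is invariant, because by \eqref{eq:normal} it lies on a single orbit. This proves the claims for nonnegative signatures. Multiplying by a power of $\pi$ gives the general case.
\end{proof}

\subsection{Matrix products.}
Put $N=2n$ and $H_\mu(\bx)=P_\mu(x_1,tx_1,\dots,x_n,tx_n;t)$ in the alternating case. Put $N=n$ and $H_\mu(\bx)=P_\mu(x_1^2,\dots,x_n^2;t^2)$ in the Hermitian case. As usual, $P_\mu$ is extended to all signatures by the rule that adding $1$ to every entry multiplies it by the product of its variables. Taking the coefficient of $P_\la$ in the following identity gives \cite[Theorem 1.4]{SVP}.

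\begin{cor}
Let $A$ be invariant of size $N$ with $\SN(A)=\nu\in\Sig_n$, and let $B\in\GL_N(F)$ have Smith normal form $\diag(\pi^{\mu_1},\dots,\pi^{\mu_N})$ with $\mu\in\Sig_N$. Then
\[
\sum_{\la\in\Sig_n}\bP(\SN(B^*AB)=\la)\frac{P_\la(\bx)}{P_\la(\rho_n)}
=\frac{H_\mu(\bx)}{H_\mu(\rho_n)}\cdot\frac{P_\nu(\bx)}{P_\nu(\rho_n)}.
\]
\end{cor}

\begin{proof}
We follow the classical argument for the multiplicativity of spherical functions. Both sides are Laurent polynomials, so we may take $x_k=s^{n-k}z_k$ with $|z_k|=1$. Let $d_k$ be the sum of the singular numbers of $A_{2k}$ in the alternating case, and of $A_k$ in the Hermitian case. Put $\chi(A)=\prod_{k=1}^nz_k^{d_k-d_{k-1}}$. With $\bx'=(x_1,\dots,x_{n-1})/s$, homogeneity and \eqref{eq:pieri} give
\[
\sum_{\eta\in\Sig_{n-1}}(R_1R_0)(\nu,\eta)\,z_n^{|\nu|-|\eta|}
\frac{P_\eta(\bx')}{P_\eta(\rho_{n-1})}
=\frac{\Pi(t/z_n;\bx')}{\Pi(t;\rho_{n-1})}\cdot\frac{P_\nu(\bx)}{P_\nu(\rho_n)}.
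\]
A corner of an invariant matrix is invariant given its singular numbers. So Corollary \ref{cor:remove} and induction on $n$ show that
\begin{equation}\label{eq:chi}
\bE\chi(A)=C\,P_\nu(\bx)/P_\nu(\rho_n),
\end{equation}
where $C\ne0$ does not depend on $\nu$.

Take an independent Haar $U\in\GL_N(\oo)$, and write $BU=VY$ with $V\in\GL_N(\oo)$ and $Y$ upper triangular. Let $1/\tau$ be the size of the residue field of $F$. Macdonald's formula for the spherical functions of $\GL_N(F)$ \cite[Chapter V, \S3]{Mac} states that
\[
\bE\prod_{i=1}^Nw_i^{v(Y_{ii})}
=\frac{P_\mu(\tau^{N-1}w_1,\tau^{N-2}w_2,\dots,w_N;\tau)}{P_\mu(\tau^{N-1},\tau^{N-2},\dots,1;\tau)}.
\]
Choose $w=(z_1,z_1,\dots,z_n,z_n)$ in the alternating case and $w=(z_1^2,\dots,z_n^2)$ in the Hermitian case. The right side becomes $H_\mu(\bx)/H_\mu(\rho_n)$. Taking determinants of corners gives $\chi(U^*B^*ABU)=\chi(V^*AV)\prod_iw_i^{v(Y_{ii})}$. Given $U$, the matrix $V^*AV$ has the law of $A$. Given $A$, the matrix $U^*B^*ABU$ is invariant. Take expectations, apply \eqref{eq:chi} to both sides, and cancel $C$.
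\end{proof}

\subsection{Explicit examples.}
At the end of \cite[Section 5]{SVP}, Shen and Van Peski ask for a more concrete form of the Hermitian probabilities. Iterating \eqref{eq:rec} provides one: it writes the signed sum $L(\mu,\la)$ as a single product of nonnegative factors. It also accounts for the cancellation. For instance, $L(\mu,\la)=0$ unless every finite maximal run of indices $j$ with $\la'_j=\mu'_j$ has even length.

\begin{example}
Border the Hermitian $1\times1$ matrix $(\pi^2)$. By \eqref{eq:rec}, $K((2),\varnothing)=1-t^2$, $K((2),(1))=0$, and
\[
K((2),(2))=t^2(1-t)(1-t-t^2),\qquad K((2),(k))=t^k(1-t)(1-t^2)\quad(k\ge3).
\]
These values sum to $1-t^3$. The remaining mass $t^3$ is the probability that the whole border vanishes modulo $\pi$, and it lies on partitions with two parts.
\end{example}

\end{document}
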